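\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\S{{\mathbf S}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The tunnel number one knots that are determined by their double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a tunnel number one knot shares its double branched cover with
another knot whenever its bridge index is at least four or the cover is
hyperbolic. This completes the classification, begun by Jang and Paoluzzi, of
the tunnel number one knots that are determined by their double branched covers.
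\end{abstract}


\section{Introduction}
\label{s:intro}

A \emph{tunnel} for a knot $K$ in the $3$-sphere is an arc with its ends on $K$
whose union with $K$ has a handlebody as exterior. Knots admitting one are said
to have \emph{tunnel number one}. Among them are the \emph{$(1,1)$-knots}, which
some Heegaard torus cuts into two trivial arcs. We write $\br(K)$ for the bridge
index of $K$ and $M(K,2)$ for the double cover of $\S^3$ branched along $K$. The
knot is \emph{$\pi$-hyperbolic} if $M(K,2)$ is hyperbolic. Two knots are
equivalent if a homeomorphism of $\S^3$, possibly reversing the orientation,
maps one to the other.

\begin{definition}
A \emph{$2$-twin} of $K$ is a knot $K'$, inequivalent to $K$, with $M(K',2)$
homeomorphic to $M(K,2)$. A knot without $2$-twins is \emph{determined by its
double branched cover}.
\end{definition}

Knots of bridge index at most $2$ have no $2$-twins \cite{HR}. Jang and Paoluzzi
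\cite[Theorem 1]{JP} proved that a tunnel number one knot $K$ has a $2$-twin if
$\br(K)\ge5$, or if $\br(K)=4$ and $M(K,2)$ has Heegaard genus $2$. They also
settled the case where $K$ is not $\pi$-hyperbolic. For the remaining knots of
bridge index $3$ or $4$, they found twins under a hypothesis on the Hempel
distance, and for generic members of two families. Their theorem is also the one
recorded in the recent survey \cite{P}. We remove all additional hypotheses.

\begin{Theorem}\label{t:main}
Let $K$ be a tunnel number one knot. If $\br(K)\ge4$, or if $K$ is
$\pi$-hyperbolic, then $K$ is not determined by its double branched cover.
\end{Theorem}

Together with \cite{JP}, this gives the full classification.

\begin{Corollary}\label{c:list}
A tunnel number one knot is determined by its double branched cover if and only
if it is one of the following:
\begin{itemize}
\item the trivial knot or a $2$-bridge knot;
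\item one of the torus knots $T(3,4)$ and $T(3,5)$;
\item a Montesinos knot with three tangles whose double branched cover is not
that of a torus knot.
\end{itemize}
\end{Corollary}

In particular the bound $4$ in Theorem~\ref{t:main} is sharp. The last condition
is translated into explicit congruences in \cite[Section 3.2]{JP}.

Theorem~\ref{t:main} rests on two results. The first says that the knots left
open in \cite{JP} have very special covers.

\begin{Theorem}\label{t:surgery}
Let $K$ be a tunnel number one knot. Assume that either
\begin{enumerate}
\item[(i)] $\br(K)=4$ and $K$ is not a $(1,1)$-knot, or
\item[(ii)] $\br(K)=3$ and $K$ is $\pi$-hyperbolic.
\end{enumerate}
Then $M(K,2)$ is obtained by Dehn surgery on a $2$-bridge knot.
\end{Theorem}

\begin{Theorem}\label{t:two}
A hyperbolic $\ZZ/2\ZZ$-homology sphere obtained by Dehn surgery on a $2$-bridge
knot is the double branched cover of at least two inequivalent knots.
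\end{Theorem}

The construction behind Theorem~\ref{t:surgery} also answers
\cite[Question 1]{JP}.

\begin{Theorem}\label{t:question}
There are infinitely many $\pi$-hyperbolic tunnel number one knots which are not
$(1,1)$-knots and whose double branched covers have Heegaard genus $2$.
\end{Theorem}

Our main tools are the levelling theorem of Goda, Scharlemann and Thompson
\cite{GST}, the tree of tunnels of Cho and McCullough \cite{CM1,CM2},
Kobayashi's classification of the tunnels of $2$-bridge knots \cite{K}, and the
work of Rubinstein and Scharlemann on genus two splittings \cite{RS,BS}. The
idea of obtaining twins from hyperelliptic involutions is that of \cite{JP}.
Distinguishing genus two splittings by the commutator of a generating pair is a
classical method, see for instance \cite{BCZ}. Manifolds of genus two that cover
knots of bridge index greater than three appear in \cite{BM}.

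Section~\ref{s:prfthm} deduces Theorem~\ref{t:main} from
Theorems~\ref{t:surgery} and~\ref{t:two}. Section~\ref{s:surgeries} collects
facts on surgeries on $2$-bridge knots. Sections~\ref{s:four} and~\ref{s:three}
deal with the two cases of Theorem~\ref{t:surgery}, and the former also contains
the proof of Theorem~\ref{t:question}. Theorem~\ref{t:two} is proved in
Section~\ref{s:two}.


\section{Proof of Theorem~\ref{t:main}}
\label{s:prfthm}

If $\br(K)\ge5$, the conclusion is \cite[Theorem 1]{JP}.

Let $\br(K)=4$. Then $M(K,2)$ has a Heegaard splitting of genus $2$. For a
$(1,1)$-knot, it is the preimage of the Heegaard torus. Otherwise its existence
follows from Theorem~\ref{t:surgery}, because $2$-bridge knots have tunnel number
one. By \cite{BH}, $M(K,2)$ is the double branched cover of a link with at most
three bridges. This link is a knot, since $H_1(M(K,2))$ has odd order, and it is
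a $2$-twin of $K$.

Finally, if $K$ is $\pi$-hyperbolic and $\br(K)\le3$, then $\br(K)=3$. By
Theorems~\ref{t:surgery} and~\ref{t:two}, $M(K,2)$ is the double branched cover
of two inequivalent knots, and one of them is a $2$-twin of $K$.
\qed

\begin{proof}[Proof of Corollary~\ref{c:list}]
By Theorem~\ref{t:main} we may assume that $K$ is not $\pi$-hyperbolic. Then $K$
has bridge index at most $2$, or is a torus knot, a Montesinos knot with three
tangles, or a satellite knot \cite[Section 3]{JP}. For these knots the statement
is \cite[Proposition 1]{JP}.
\end{proof}


\section{Surgeries on $2$-bridge knots}
\label{s:surgeries}

A curve on the boundary of a handlebody is \emph{primitive} if it meets some
meridian disc exactly once. A \emph{core} of the handlebody is a primitive curve
pushed into the interior.

\subsection{Hyperelliptic involutions}

In this section $M$ is a closed hyperbolic $\ZZ/2\ZZ$-homology sphere. We
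identify $Isom(M)$ with $Out(\pi_1M)$ by Mostow rigidity. Homotopic
diffeomorphisms of $M$ are isotopic \cite{GMT}. Hence, by the orbifold theorem
\cite{BLP}, a finite group of orientation-preserving diffeomorphisms that does
not act freely is conjugate to a group of isometries by a map isotopic to the
identity. By Smith theory, the fixed-point set of an orientation-preserving
involution of $M$ is empty or a circle.

A genus two Heegaard surface $\Sigma$ has a hyperelliptic involution, which
extends to $M$ and has quotient $\S^3$ \cite{BH}. We denote the corresponding
isometry by $\iota(\Sigma)$, and call such isometries \emph{hyperelliptic}. As an
outer automorphism, $\iota(\Sigma)$ inverts both elements of a basis of the
fundamental group of either handlebody. For every homeomorphism $h$ we have
$\iota(h\Sigma)=h\,\iota(\Sigma)h^{-1}$. If $\iota(\Sigma)$ is the covering
involution of a knot $K$, then $\Sigma$ is isotopic to the preimage of a
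$3$-bridge sphere of $K$.

We need the following known result. Commutativity is due to Rubinstein and
Scharlemann \cite{RS}, with a correction by Berge and Scharlemann \cite{BS}, and
the bound is due to Reni. Both statements can be found in this form in
\cite[Section 3, Case 2]{BM}.

\begin{Theorem}\label{t:RS}
The group $Isom(M)$ contains at most three hyperelliptic involutions, and any
two of them commute.
\end{Theorem}

\subsection{Six Heegaard surfaces}

\begin{definition}
A \emph{$2$-bridge decomposition} of $M$ is a decomposition
$M=N_+\cup N_-\cup R$, where $R$ is a solid torus, $N_+\cup N_-$ is the exterior
of a knot $J\subset\S^3$ in $2$-bridge position, and $N_+$ and $N_-$ are the
exteriors of its upper and lower tangles.
\end{definition}

Fix such a decomposition, and let $m/n$, with $n\ge1$, be the surgery slope.
Then $H_1(M)=\ZZ/m\ZZ$ and $m$ is odd. The torus $\partial R$ consists of four
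annuli, lying alternately on $N_+$ and $N_-$, each of which winds $n$ times
around $R$. The free groups $\pi_1N_+$ and $\pi_1N_-$ have bases $(a,b)$ and
$(c,d)$ made of coherently oriented meridians of $J$. Each pair generates
$\pi_1M$, where the four elements are conjugate.

The standard symmetries of a rational tangle give a group
$D=\{1,s_+,s_-,v\}\cong(\ZZ/2\ZZ)^2$ which acts on $(\S^3,J)$, preserves the two
balls and fixes their centres. The strong inversion $s_+$ reverses each upper
bridge and exchanges the lower ones, and $s_-$ does the opposite. The involution
$v$ preserves the orientation of $J$, and $J/v$ has one bridge, so it is
trivial. The action on the exterior of $J$ extends over $R$, and we may assume
that $D\subset Isom^+(M)$. Note that $v$ acts trivially on $H_1(M)$.

The \emph{upper tunnel} of $J$ is the segment of the axis of $s_+$ that joins the
two upper bridges inside the upper ball. The \emph{lower tunnel} is defined
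similarly. A \emph{dual tunnel} is obtained from one of these by detaching one
end from its bridge and attaching it to a small meridian circle of that bridge.
The resulting graph is called an \emph{eyeglass}; a slide turns it into an arc.
Kobayashi \cite{K} proved that every tunnel of a non-trivial $2$-bridge knot is
isotopic, allowing slides, to one of these six.

The lower and upper tunnels give the Heegaard surfaces $\Sigma_+=\partial N_+$
and $\Sigma_-=\partial N_-$ of $M$, respectively. The dual tunnels give the
surfaces $\Sigma_\pm^i=\partial(N_\pm\cup R_\pm^i)$, $i=1,2$, where
$R_\pm^i\subset R$ is a slightly shrunken copy of $R$ meeting $\partial R$
precisely in the $i$th annulus of $N_\pm\cap R$. Kobayashi's theorem thus has the
following consequence.

\begin{Lemma}\label{l:six}
Let $\Sigma$ be a genus two Heegaard surface of $M$. If the core of $R$ is
isotopic to a core of one of the handlebodies bounded by $\Sigma$, then $\Sigma$
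is isotopic to one of $\Sigma_\pm$, $\Sigma_\pm^1$, $\Sigma_\pm^2$.
\end{Lemma}

By van Kampen's theorem, the handlebodies bounded by $\Sigma_+$ and $\Sigma_+^1$
have bases
\begin{equation}\label{e:bases}
\Sigma_+:\ (a,b)\text{ and }(x,z),\qquad
\Sigma_+^1:\ (y,b)\text{ and }(c,z),
\end{equation}
where $x$ and $y$ represent the core of $R$, and $x^n=c$, $y^n=a$,
$zcz^{-1}=d$. For $\Sigma_+^2$ one exchanges $a$ and $b$. For the other three
surfaces one exchanges $(a,b)$ and $(c,d)$. In particular
$\iota(\Sigma_\pm)=\iota(\Sigma_\pm^i)=s_\pm$.

\subsection{A trace invariant}

Lift the holonomy so that $\pi_1M\subset SL_2(\CC)$, and put
$\kappa(g_1,g_2)=\tr[g_1,g_2]-2$. This number is unchanged by Nielsen moves, and
is non-zero if $g_1,g_2$ generate $\pi_1M$, since this group is irreducible. For
a genus two Heegaard surface $\Sigma$, let $\Pi(\Sigma)$ be the product of the
values of $\kappa$ on bases of its two handlebodies. By Mostow rigidity,
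$\Pi(h\Sigma)=\Pi(\Sigma)$ for every orientation-preserving homeomorphism $h$.
Set
$$
f=\tr(ab^{-1})-2,\quad g=\tr(cd^{-1})-2,\quad \beta=\tr^2a-4,\quad
w=\frac{\tr^2a-4}{\tr^2x-4}.
$$

\begin{Lemma}\label{l:trace}
We have $fg\ne0$ and, for $i=1,2$,
$$
\Pi(\Sigma_+)=\Pi(\Sigma_+^i)=\frac{fg(f-\beta)}{w},\qquad
\Pi(\Sigma_-)=\Pi(\Sigma_-^i)=\frac{fg(g-\beta)}{w}.
$$
\end{Lemma}

\begin{proof}
As $\tr a=\tr b$, the Fricke identity gives $\kappa(a,b)=f(f-\beta)$. As
$[c,z]=cd^{-1}$, we have $\kappa(c,z)=g$. If $g_1$ is diagonal, then
$\kappa(g_1,g_2)$ is $4-\tr^2g_1$ times the product of the off-diagonal entries
of $g_2$. Hence $\kappa(c,z)=w\,\kappa(x,z)$ and $\kappa(a,b)=w\,\kappa(y,b)$. The
first formula now follows from \eqref{e:bases}, and the second by symmetry.
Finally $fg\neq0$ because $\Pi$ never vanishes.
\end{proof}


\section{Knots of bridge index $4$}
\label{s:four}

\subsection{Principal pairs}

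We recall some material from \cite{CM1}, summarised in
\cite[Sections 1 and 2]{CM2}. Let $H\subset\S^3$ be a genus two handlebody whose
complement is a handlebody. A \emph{disc of $H$} will mean an isotopy class of
non-separating meridian discs. Cutting $H$ along a disc $\tau$ gives a solid
torus $H|\tau$ whose core is a knot $K_\tau$, and $\tau$ is the cocore of a tunnel
of $K_\tau$. All tunnels arise in this way. Three distinct disjoint discs
$\lambda,\rho,\tau$ are dual to a theta-curve which is a spine of $H$. We name
each edge after its dual disc, so that $K_\tau$ is the union of the edges
$\lambda$ and $\rho$.

The disc $\tau$ is \emph{primitive} if $K_\tau$ is trivial. If $\tau$ is disjoint
from a primitive disc, then $K_\tau$ is a $(1,1)$-knot. The non-primitive discs
that form a triple with two primitive discs are exactly the upper and lower
tunnels of $2$-bridge knots.

The pairs and triples of disjoint discs are the vertices of a tree, with edges
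given by inclusion. Those made of primitive discs span a subtree $\mathcal P$
\cite{Ch}. Those containing a given disc $\tau$ span a subtree, which meets
$\mathcal P$ if and only if $\tau$ is primitive. If $\tau$ is not primitive, the
vertex of this subtree closest to $\mathcal P$ is a triple
$\{\lambda,\rho,\tau\}$, and $\{\lambda,\rho\}$ is called the \emph{principal
pair} of $\tau$. By \cite[Lemma 4.2]{CM2},
\begin{equation}\label{e:CM}
\br(K_\lambda)+\br(K_\rho)-1\le\br(K_\tau),
\end{equation}
and the term $-1$ can be omitted if no primitive disc is disjoint from $\tau$.

\begin{Lemma}\label{l:principal}
Let $\tau$ and $\delta$ be distinct disjoint discs, with $\tau$ not primitive.
Then one of them belongs to the principal pair of the other. If
$\br(K_\delta)<\br(K_\tau)$, then $\delta$ belongs to the principal pair of
$\tau$.
\end{Lemma}

\begin{proof}
The path from $\{\tau,\delta\}$ to $\mathcal P$ goes first to a triple, and then
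to a pair omitting $\tau$ or $\delta$. It thus leaves the subtree of the omitted
disc before reaching $\mathcal P$. So that disc is not primitive, and the pair is
its principal pair. The second assertion follows from \eqref{e:CM}.
\end{proof}

Given a pair $\{\lambda,\rho\}$, view $H$ as a ball $B$ with two $1$-handles
whose cocores are $\lambda$ and $\rho$. Let $Y(\lambda,\rho)$ be the double cover
of the exterior of $B$ branched along the cores of the handles. If
$\{\lambda,\rho,\tau\}$ is a triple, $K_\tau$ meets $B$ in a rational tangle. So
$M(K_\tau,2)$ is a Dehn filling of $Y(\lambda,\rho)$, and the core of the filling
is the preimage of the edge $\tau$. This is the Montesinos trick.

\subsection{Tunnels of $2$-bridge knots}

If $\br(K_\rho)=2$, then by \eqref{e:CM} the principal pair of $\rho$ consists of
a primitive disc $\lambda$ and a disc $\delta$ with $\br(K_\delta)\le2$.

\begin{Lemma}\label{l:Y}
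Let $\rho$, $\lambda$ and $\delta$ be as above.
\begin{enumerate}
\item[(1)] If $\delta$ is primitive, $Y(\lambda,\rho)$ is the exterior of a knot
in $2$-bridge position.
\item[(2)] If $\delta$ is not primitive, $Y(\lambda,\rho)$ is Seifert fibred and
$Y(\delta,\rho)$ is the exterior of a knot in $2$-bridge position.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $\rho$ is the upper tunnel of $K_\rho$. In the union of
$K_\rho$ with this tunnel, the two other constituent knots are trivial. By
Lemma~\ref{l:principal}, this theta-curve is the one dual to
$\{\lambda,\delta,\rho\}$. The manifold $Y(\lambda,\rho)$ is the exterior of the
preimage $J$ of the edge $\delta$ in $M(K_\delta,2)=\S^3$. The upper and lower
balls each meet $K_\delta$ in an unknotted arc, so they lift to balls. In the
lower ball the edge $\delta$ is an arc parallel to the branch arc. In the upper
ball it consists of two parallel segments joining the branch arc to the
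boundary. In both cases the preimage is a trivial tangle with two strings.

(2) Now $\rho$ is neither an upper nor a lower tunnel, so it is a dual tunnel by
\cite{K}. Let $t_1$ and $t_2$ be the upper bridges of $K_\rho$. We may represent
the tunnel by a meridian circle $C$ of $t_2$, joined to $t_1$ by a straight stem.
The disc dual to $C$ is $\rho$. The disc dual to $K_\rho$ is primitive, since $C$
is unknotted, so it is $\lambda$ by Lemma~\ref{l:principal}. The ball $B$
associated with $\{\lambda,\rho\}$ is a neighbourhood of the stem.

Inserting a rational tangle in $B$ gives a Montesinos link with three tangles:
the one in $B$, the clasp formed by $C$ and $t_2$, and the lower tangle of
$K_\rho$. Thus $Y(\lambda,\rho)$ is Seifert fibred over the disc, with
exceptional fibres of orders $2$ and $\det K_\rho\ge3$. The fibre slope covers
the curve of $\partial B$ that encircles the stem. Since $M(K_\delta,2)$ is a lens
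space, its filling slope meets the fibre once. In other words, $K_\delta\cap B$
consists of two strands running along the stem, possibly twisted around each
other.

It follows that the theta-curve dual to $\{\lambda,\delta,\rho\}$ is obtained by
splitting the stem lengthwise. We have $K_\lambda=C$, and the edge $\lambda$
meets the upper ball in $t_2$ and in two parallel arcs joining $C$ to the bridge
sphere. Any twisting of these two arcs can be pushed into the lower tangle. The
upper ball can then be identified with the unit ball in such a way that $t_2$ is
the vertical diameter, $C$ is the equatorial circle of radius $1/2$, and the two
arcs are radial.

The manifold $Y(\delta,\rho)$ is the exterior of the preimage $J$ of the edge
$\lambda$ in $M(C,2)=\S^3$. The upper ball lifts to $\S^2\times[-1,1]$, on which
the covering involution acts by $(p,t)\mapsto(\bar p,-t)$, where $\bar p$ is the
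reflection of $p$ in the equator. The knot $J$ meets this product in four
vertical arcs, lying over the poles and over two points of the equator. The lower
ball lifts to two balls, each meeting $J$ in a trivial tangle. Hence
$\S^2\times\{0\}$ is a $2$-bridge sphere for $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surgery} in case (i)]
Write $K=K_\tau$, and let $\{\delta,\rho\}$ be the principal pair of $\tau$. As
$K$ is not a $(1,1)$-knot, no primitive disc is disjoint from $\tau$. So
$K_\delta$ and $K_\rho$ are non-trivial and $\br(K_\delta)+\br(K_\rho)\le4$, which
means that both are $2$-bridge knots. By Lemma~\ref{l:principal} we may assume
that $\delta$ belongs to the principal pair of $\rho$. Since $M(K,2)$ is a Dehn
filling of $Y(\delta,\rho)$, Lemma~\ref{l:Y}(2) concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:question}}

Start with a dual tunnel of any $2$-bridge knot $K_\rho$, split its stem, and
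form the knot $J$ as in the proof of Lemma~\ref{l:Y}(2). The covering involution
$s$ is a strong inversion of $J$ which exchanges the two sides of its bridge
sphere. If the lower tangle of $K_\rho$ has slope $\xi$, the two tangles of $J$
have slopes $\xi$ and $\bar\xi$, where $\xi\mapsto\bar\xi$ is the non-trivial
involution of the projective line induced by the reflection in the equator. The
slopes $\xi$ for which $K_\rho$ is connected are dense. Choose one close enough
to an irrational number not fixed by this involution. Then $\xi$ and $\bar\xi$
are at distance at least $3$ in the Farey graph, so $J$ is neither trivial nor a
torus knot. It is therefore hyperbolic \cite{Me}.

Let $M$ be the result of $m$-surgery on $J$, with $m$ odd and large. Then $M$ is
hyperbolic and has Heegaard genus $2$. By the Montesinos trick, $s$ extends to
$M$ as the covering involution of a knot $K=K_\tau$, where
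$\{\delta,\rho,\tau\}$ is a triple. So $K$ has tunnel number one. Different values
of $m$ give different knots, because $\det K=m$.

For large $m$ the core of the surgery is the unique shortest geodesic of $M$, so
$Isom^+(M)$ is the group of orientation-preserving isometries of
$\S^3\setminus J$. In this group, the elements preserving the orientation of $J$
form a cyclic subgroup of index two, which contains $v$ and is inverted by $s$.
The centraliser of $s$ is thus $\{1,v,s,sv\}$.

Suppose that $K$ is a $(1,1)$-knot. The Heegaard torus lifts to an $s$-invariant
genus two Heegaard surface $\Sigma$, so $\iota(\Sigma)$ commutes with $s$. Since
$\iota(\Sigma)$ acts as $-1$ on $H_1(M)=\ZZ/m\ZZ$, it is neither $1$ nor $v$. But
$s$ and $sv$ exchange $\Sigma_+$ and $\Sigma_-$, so they conjugate $s_+$ to $s_-$.
Hence $\iota(\Sigma)$ does not commute with $s_+$, which contradicts
Theorem~\ref{t:RS}.
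\qed


\section{Knots of bridge index $3$}
\label{s:three}

In this section $K=K_\tau\subset H$ is a $\pi$-hyperbolic knot and $S$ is any
$3$-bridge sphere for $K$. Preimages in $M=M(K,2)$ are marked with a tilde, and
$H_1$ and $H_2$ are the handlebodies bounded by $\tilde S$. A disc
$\lambda\neq\tau$ of $H$ disjoint from $\tau$ is a meridian disc of $H|\tau$. We
always take it to meet $K$ once, which determines it up to isotopy of the pair
$(H,K)$.

\begin{Proposition}\label{p:level}
At least one of the following holds.
\begin{enumerate}
\item[(a)] There is a triple $\{\lambda,\rho,\tau\}$, with $\lambda$ primitive
and $\br(K_\rho)=2$, such that the preimage of the edge $\tau$ is isotopic to a
core of $H_1$ or $H_2$.
\item[(b)] There are a primitive disc $\lambda$ disjoint from $\tau$ and a
$2$-bridge decomposition $M=N_+\cup N_-\cup R$ such that $N_-$ is the preimage of
$H|\lambda$ and the core of $R$ is isotopic to a core of $H_1$ or $H_2$.
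\end{enumerate}
\end{Proposition}

By \cite[Theorem 1.8]{GST}, given a knot in minimal bridge position, any tunnel
can be slid and isotoped into a level sphere, where it is an arc or an eyeglass.
We count a loop based on the knot as an eyeglass. Extrema of the knot lying on
the wrong side of the level sphere can be pulled through it without touching the
tunnel, so we may assume that the tunnel lies in $S$. The finer normal forms of
\cite[Theorem 4.1]{CM2} are stated for a suitable bridge sphere. As ours is
prescribed, we study the two cases directly.

\subsection{The tunnel is a level arc}

\begin{Lemma}\label{l:arc}
Assume that the tunnel is an arc $e\subset S$. Then either the curve $\tilde e$
is primitive in $H_1$ or $H_2$, or $e$ can be slid to a loop in $S$.
\end{Lemma}

\begin{proof}
Take $H$ to be a regular neighbourhood of $K\cup e$ meeting $S$ in a disc
$\Delta\supset e$ and four meridian discs of $K$. Let $X$ be the complementary
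handlebody and $F=S\cap X$, a sphere with five holes.

\emph{Case 1: $\tilde e$ misses a meridian disc of $H_1$ or $H_2$.} Then it
misses a separating one, which we may take invariant under the covering
involution \cite{BH}. This disc cuts off an invariant solid torus $U$, and
$\tilde e\subset\partial U$ winds $k\ge0$ times around $U$. We show that $k=1$.

If $k=0$, then $e$ is parallel to a bridge, and $X$ is the exterior of $K$ with a
$1$-handle attached. This is impossible since $K$ is non-trivial. So $k\ge1$.

Let $B$ be a regular neighbourhood of the ball covered by $U$, and consider the
four-holed sphere $\partial B\cap X$. A compressing disc for it in $X$ would lift
to a compressing disc for the torus $\partial\tilde B$ missing $\tilde e$. There
is none inside $\tilde B$, since $k\ne0$. There is none outside either, since $M$
is hyperbolic and the core of $U$, which belongs to a generating pair of
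$\pi_1M$, is not null-homotopic. So $\partial B\cap X$ is incompressible.

We now use a theorem of Morimoto (\cite{Mo}, see \cite[Proposition 4.2]{GST}): if
a sphere in $\S^3$ meets $H$ in non-separating discs and meets $X$ in an
incompressible surface, then this surface is boundary parallel in $X$. The part
of $\partial X$ outside $B$ consists of two annuli, so $\partial B\cap X$ is
parallel to the part inside $B$. Thus $(B,B\cap K)$ is a regular neighbourhood of
$e$ in $(\S^3,K)$, the curve $\tilde e$ is a core of $\tilde B$, and $k=1$.

\emph{Case 2: $\tilde e$ meets every meridian disc of $H_1$ and $H_2$.} Then $F$
is incompressible in $X$. Moreover:
\begin{quote}
$(*)$ An essential non-peripheral curve of $F$ cannot bound, on one side of $S$,
a disc meeting $K$ at most once. Nor can it cobound with $\partial\Delta$, on one
side of $S$, an annulus missing $K$.
\end{quote}
Indeed, such a disc lifts to a meridian disc missing $\tilde e$. Such an annulus
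lifts to an annulus in $H_1$ or $H_2$ whose boundary curves are not parallel, one
of them being parallel to $\tilde e$. Compressing or $\partial$-compressing it
again gives a meridian disc that can be made disjoint from $\tilde e$.

As $X$ is a handlebody, $F$ has a $\partial$-compressing disc $E$. Write
$\partial E=\alpha\cup\alpha'$, where $\alpha$ is an essential arc of $F$ and
$\alpha'$ lies in a component $Z$ of $\partial X$ cut along $\partial F$. The arc
$\alpha'$ is essential in $Z$, since $F$ is incompressible. Surgery on
$\partial F$ along $\alpha$ produces one or two new curves. As $F$ has five holes,
at least one of them, say $\omega$, is essential and non-peripheral.

The surface $Z$ is an annulus around a bridge, a pair of pants around $e$ and two
bridges, or a one-holed torus around $e$ and a bridge $t$ having the same ends as
$e$. In the first two cases, push $Z$ into $X$ and $\partial$-compress it along
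$E$. The component of the result that contains $\omega$ is a disc, or an annulus
joining $\omega$ to a curve parallel to $\partial\Delta$ or to a meridian of $K$.
This contradicts $(*)$.

So $Z$ is a one-holed torus, and $Z\cup\Delta$ bounds a solid torus $Q$
containing $t$. The curve $\omega$ is isotopic across $E$ to an essential curve
of $\partial Q$, which winds $j\ge0$ times around $Q$. If $j=0$, then $\omega$
bounds a disc meeting $t$ once, against $(*)$. Since $\omega$ bounds a disc in
$S\setminus\Delta$, a value $j\ge2$ would give a punctured lens space in $\S^3$.
Hence $j=1$, and $E$ extends across $Q$ to a disc bounded by $t$ and an arc of $S$
that meets $e$ only in its ends. Sliding one end of $e$ along $t$, and pushing the
result across this disc, turns the tunnel into a loop in $S$.
\end{proof}

\subsection{The tunnel is a level eyeglass}

\begin{Lemma}\label{l:eyeglass}
If the tunnel is an eyeglass in $S$, then conclusion (b) of
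Proposition~\ref{p:level} holds.
\end{Lemma}

\begin{proof}
A regular neighbourhood of the eyeglass in $S$ is an annulus meeting $K$ once.
Let $W$ be its product with a short vertical interval. This solid torus is
unknotted, so $W=H|\lambda$ for a primitive disc $\lambda$ disjoint from $\tau$.
Let $V$ be the complementary solid torus. The arc $K\cap V$ has a handlebody as
exterior, so it is trivial \cite{Go}, and $\tilde V$ is a genus two handlebody.

The manifold $\tilde W$ is the product of a pair of pants $P=\tilde S\cap\tilde W$
with an interval. Any two boundary curves of $P$ generate $\pi_1M$, which is not
cyclic, so none of the three is null-homotopic in $M$. Now $S\cap V$ consists of
two meridian discs of $V$, which together meet $K$ five times. By what we have
just seen, each meets $K$ at least twice. Their preimages are therefore a
non-separating annulus $A$ and a one-holed torus $G$, and both are incompressible
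in $\tilde V$.

\emph{The decomposition.} Write $\tilde V=U\cup(A\times I)$, where the genus two
handlebody $U$ meets $A\times I$ in two copies $A_1$ and $A_2$ of $A$. As $A$ is
$\partial$-compressible in $\tilde V$, some meridian disc of $U$ crosses one copy,
say $A_1$, exactly once and misses the other. So $U$ is the boundary connected
sum of two solid tori $U_1$ and $U_2$, where $A_1$ is longitudinal on $U_1$ and
$A_2$ winds $n\ge1$ times around $U_2$. Let $R_0\subset U_2$ be a slightly
shrunken copy of $U_2$ meeting $\partial U_2$ precisely in $A_2$, and put
$$
N_+={\rm Cl}(U\setminus R_0),\qquad N_-=\tilde W,\qquad R=R_0\cup(A\times I).
$$
Then $R$ is a solid torus. Each of $N_+$ and $N_-$ is a genus two handlebody which
meets $R$ in two annuli dual to a pair of disjoint meridian discs. Each is thus
the exterior of a trivial two-string tangle, and the two are glued along the
remaining four-holed spheres. This is a $2$-bridge decomposition.

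\emph{The core of $R$.} The surface $G$ cuts $U$ into two pieces $H_1'$ and
$H_2'$, numbered so that $A_i\subset\partial H_i'$. They are obtained from the two
handlebodies bounded by $\tilde S$ by removing collars of subsurfaces of their
boundaries. It is therefore enough to show that the core of $R$ is isotopic to a
core of $H_1'$ or $H_2'$.

If $n=1$, the core of $R$ is isotopic to that of $A_1$. The latter belongs to a
basis of $\pi_1U$, hence to a basis of the subgroup $\pi_1H_1'$ by Kurosh's
theorem. So it is primitive in $H_1'$ \cite{Z}.

Let $n\ge2$. Isotope $G$ relative to its boundary so that it meets the frontier
annulus of $R_0$ only in curves that are essential in both surfaces. Then
$G\cap R_0$ is a possibly empty union of incompressible annuli. Each is boundary
parallel in $R_0$, so one of the pieces into which they cut $R_0$ is a solid torus
$R_1$ isotopic to $R_0$. It lies in some $H_i'$, and meets $\partial H_i'$ in a
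non-empty union of annuli winding $n$ times around it. Shrink $R_1$ so that only
one of these annuli remains. The frontier of $R_1$ in $H_i'$ is now an
incompressible annulus, so it has a $\partial$-compressing disc. This disc lies
outside $R_1$ because $n\ge2$. Adding a neighbourhood of it to $R_1$ gives a solid
torus with the same core, cut off from $H_i'$ by a disc. So the core of $R_1$ is a
core of $H_i'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:level}]
By Lemmas~\ref{l:arc} and~\ref{l:eyeglass}, we may assume that the tunnel is an
arc $e\subset S$ and that $\tilde e$ is primitive in the preimage of, say, the
upper ball. Any two primitive curves differ by a homeomorphism of the handlebody,
which can be taken to commute with the hyperelliptic involution \cite{BH}. So $e$
joins two different upper bridges, and the three upper bridges have disjoint
bridge discs missing the interior of $e$. We can thus slide $e$ up to a
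horizontal arc joining two maxima of $K$. In the theta-curve $K\cup e$, the two
constituent knots containing $e$ then have one and two maxima, respectively. Call
them $K_\lambda$ and $K_\rho$. The disc $\lambda$ is primitive. The disc $\rho$ is
not, since $K$ is not a $2$-bridge knot. Hence (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surgery} in case (ii)]
Apply Proposition~\ref{p:level}. In case (b) we are done. In case (a), $\lambda$
belongs to the principal pair of $\rho$ by Lemma~\ref{l:principal}, and $M$ is a
Dehn filling of $Y(\lambda,\rho)$. As $M$ is hyperbolic, $Y(\lambda,\rho)$ is not
Seifert fibred. By Lemma~\ref{l:Y} it is the exterior of a $2$-bridge knot.
\end{proof}


\section{Proof of Theorem~\ref{t:two}}
\label{s:two}

Let $M=N_+\cup N_-\cup R$ be a $2$-bridge decomposition of a hyperbolic
$\ZZ/2\ZZ$-homology sphere, with the notation of Section~\ref{s:surgeries}. We
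first locate all splittings whose hyperelliptic involution is $s_+$.

\begin{Proposition}\label{p:pair}
Let $\Sigma$ be a genus two Heegaard surface with $\iota(\Sigma)=s_+$. After
possibly replacing the $2$-bridge decomposition by another one, with the same
surface $\Sigma_-$ up to isotopy, $\Sigma$ is isotopic to $\Sigma_+$,
$\Sigma_+^1$ or $\Sigma_+^2$.
\end{Proposition}

\begin{proof}
Let $K$ be the knot with covering involution $s_+$. It is $\pi$-hyperbolic, and
we may assume that $\Sigma=\tilde S$ for a $3$-bridge sphere $S$ of $K$.

We reverse the construction of Lemma~\ref{l:Y}(1). In $\S^3/s_+$, the images of
$J$, of its upper tunnel, and of the rest of the axis of $s_+$ are the edges
$\delta$, $\rho$ and $\lambda$ of a theta-curve. The edges $\delta$ and $\lambda$
form a knot $K_\rho$ in $2$-bridge position, of which the edge $\rho$ is the upper
tunnel. So a regular neighbourhood $H$ of the theta-curve has a handlebody as
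complement, $\lambda$ is primitive, and $\br(K_\rho)\le2$. The exterior of $J$ is
$Y(\lambda,\rho)$, and $K=K_\tau$ for a triple $\{\lambda,\rho,\tau\}$. In $M$, the
preimage of the edge $\tau$ is the core of $R$. The preimage of $H|\lambda$ is the
union of $R$ and a neighbourhood of the upper tunnel of $J$, so its boundary is
isotopic to $\Sigma_-$.

Since $\br(K)=3$, the disc $\rho$ is not primitive. By Lemma~\ref{l:principal},
$\lambda$ and $\rho$ are the only discs disjoint from $\tau$ whose knots have
bridge index at most $2$. The discs provided by Proposition~\ref{p:level} are
therefore the ones just described. In case (a) we keep the given decomposition.
In case (b) we take the new one, which has the same $\Sigma_-$ up to isotopy, and
hence the same $s_-$. In both cases Lemma~\ref{l:six} shows that $\Sigma$ is
isotopic to one of the six surfaces of the decomposition. As
$\iota(\Sigma)\ne s_-$, it is one of the three listed.
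\end{proof}

Assume, by contradiction, that $M$ is the double branched cover of only one knot.
Then all orientation-preserving isometric involutions with quotient $\S^3$ form a
single conjugacy class $\mathcal C$ in $Isom(M)$. This class contains $s_+$ and
$s_-$, so all its elements are hyperelliptic.

\medskip

\emph{Step 1: $s_+$ and $s_-$ are conjugate in $Isom^+(M)$.} If not, $\mathcal C$
splits into two conjugacy classes of $Isom^+(M)$ of the same size. By
Theorem~\ref{t:RS} we get $\mathcal C=\{s_+,s_-\}$, and some
orientation-reversing isometry $h$ exchanges $s_+$ and $s_-$ by conjugation.

The involution $s_-$ acts on the circle $Fix(s_+)$ as a reflection, so $D$ has
exactly two fixed points. The isometry $h^2$ fixes both and commutes with $D$. A
Klein four-group is its own centraliser in $SO(3)$, so $h^2\in D$. As $h^2$
commutes with $h$, it equals $1$ or $v$, and acts trivially on
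$H_1(M)=\ZZ/m\ZZ$. On the other hand, $h$ changes the sign of the linking form, so
it acts on $H_1(M)$ as multiplication by some $k$ with $k^2\equiv-1\pmod m$. Since
$m$ is odd, it follows that $H_1(M)=0$.

The manifold $M/v$ is a Dehn filling of the exterior of the trivial knot $J/v$.
Its first homology is a quotient of $H_1(M)$, because $v$ has fixed points. Hence
$M/v=\S^3$ and $v\in\mathcal C$, which is a contradiction.

\medskip

\emph{Step 2: for a suitable $2$-bridge decomposition, $f=g$.} Take
$h\in Isom^+(M)$ with $hs_-h^{-1}=s_+$. Then $\iota(h\Sigma_-)=s_+$. By
Proposition~\ref{p:pair}, we may choose the decomposition so that $h\Sigma_-$ is
isotopic to $\Sigma_+$, $\Sigma_+^1$ or $\Sigma_+^2$. As
$\Pi(h\Sigma_-)=\Pi(\Sigma_-)$, Lemma~\ref{l:trace} gives
$fg(f-\beta)=fg(g-\beta)$, and so $f=g$.

\medskip

\emph{Step 3: construction of a further involution.} The matrices $a,b,c,d$ have
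the same trace, and $\tr(ab^{-1})=\tr(cd^{-1})$ by Step 2. The irreducible pairs
$(a,b)$ and $(c,d)$ are therefore conjugate in $SL_2(\CC)$. Both generate
$\pi_1M$, so the conjugating matrix normalises $\pi_1M$. It induces an isometry
$\phi\in Isom^+(M)$ which acts by $a\mapsto c$, $b\mapsto d$. Since $s_+$ inverts
$a$ and $b$, while $s_-$ inverts $c$ and $d$, we have $\phi s_+\phi^{-1}=s_-$. Put
$r=\phi s_+$. Then
\begin{equation}\label{e:r}
rs_+r^{-1}=s_-\neq s_+.
\end{equation}

The isometry $r$ sends $a$ to $c^{-1}$, which is conjugate to $a^{-1}$ in
$\pi_1M$. So $r$ has a lift $\hat r\in PSL_2(\CC)$ with
$\hat ra\hat r^{-1}=a^{-1}$. Both $\hat r$ and $a\hat r$ reverse the axis of the
loxodromic element $a$, so both are half-turns. In particular $r$ is an
involution.

By Armstrong's theorem \cite{A}, the fundamental group of the manifold $M/r$ is
the quotient of $\langle\pi_1M,\hat r\rangle$ by the normal subgroup generated by
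the elements having fixed points in hyperbolic space. This subgroup contains
$\hat r$ and $a\hat r$, hence $a$, and hence also its conjugate $b$. So $M/r$ is
simply connected, and it is $\S^3$ by the solution of the Poincar\'e conjecture.
Thus $r\in\mathcal C$, and $r$ is hyperelliptic. By Theorem~\ref{t:RS} it commutes
with $s_+$, which contradicts \eqref{e:r}.
\qed

\begin{remark}
The situation of Step 3 does occur. In the manifolds built for
Theorem~\ref{t:question}, $s_+$ and $s_-$ are conjugate. The knot with covering
involution $s_+$ is then a $\pi$-hyperbolic $(1,1)$-knot, with Heegaard torus
$\Sigma_-/s_+$, for which the hyperelliptic involution of the lifted splitting
gives back the same knot. So the candidate used in \cite{JP} is not always a
$2$-twin.
\end{remark}


\end{document}
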